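\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb}
\usepackage[margin=28mm]{geometry}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cV}{\mathcal V}
\newcommand{\cG}{\mathcal G}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cF}{\mathcal F}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\title[Nonlinear thermoelasticity in exterior domains]{Small data global in-time existence for three-dimensional nonlinear thermoelasticity in exterior domains}
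\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the quasilinear system of thermoelasticity for a homogeneous isotropic medium outside a clamped isothermal obstacle in $\R^3$. If the thermal coupling constant is nonzero, we prove that small smooth localized data generate global in-time smooth solutions. No symmetry of the data and no null condition on the free energy are required. The obstacle may be nontrapping or, more generally, any obstacle for which the cutoff resolvent of the scalar Dirichlet Laplacian grows at most polynomially. The temperature and the dilatation decay in $L^2$, and the displacement scatters to a free shear wave. The proof combines the Kirchhoff formula for the undamped shear waves, diffusion-type estimates for the remaining modes, and a local decay estimate in which heat conduction reduces the thermoelastic resolvent to the scalar one.
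\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^3$ be a connected open set with smooth boundary and compact complement. This paper is concerned with the initial-boundary value problem of nonlinear thermoelasticity,
\begin{equation}\label{TE}
\begin{cases}
u_{tt}=\dv\psi_F(I+\nabla u,\Theta),&x\in\Omega,\ t>0,\\
\Theta\,\partial_t\psi_\Theta(I+\nabla u,\Theta)=\dv q(I+\nabla u,\Theta,\nabla\theta),&x\in\Omega,\ t>0,\\
u=0,\quad\theta=0,&x\in\partial\Omega,\ t>0,\\
(u,u_t,\theta)(0,x)=(u_0,u_1,\theta_0)(x),&x\in\Omega.
\end{cases}
\end{equation}
Here $u$ is the displacement, $\Theta=\Theta_*+\theta$ is the absolute temperature, $\Theta_*>0$ is constant, $\psi(F,\Theta)$ is the free energy and $q$ is the heat flux. For an isotropic medium the linearization at rest is
\begin{equation}\label{LTE}
u_{tt}-\mu\Delta u-\nu\nabla\dv u+\gamma\nabla\theta=0,\qquad
c_0\theta_t-\kappa\Delta\theta+\gamma\dv u_t=0,
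\end{equation}
where $\nu$ is the sum of the Lam\'e constants. Heat conduction acts on only a part of the motion. In the whole space it damps the pressure waves, while the shear waves solve the free wave equation. The two parts interact through the quadratic terms of \eqref{TE}. In an exterior domain they also interact linearly, because reflection converts one kind of wave into the other.

Two simpler problems indicate what can be expected.
\begin{itemize}
\item The first is nonlinear elasticity without heat conduction. John \cite{John84} showed that genuinely nonlinear pressure waves form singularities from small data. Sideris \cite{Sid96,Sid00} and Agemi \cite{Agemi} proved global existence in $\R^3$ under a null condition which excludes this mechanism. Metcalfe and Thomases \cite{MT} obtained the corresponding theorem outside nontrapping obstacles.
\item The second is the Cauchy problem for thermoelasticity. On the line, heat conduction keeps small solutions smooth \cite{HT}. In $\R^3$, Racke \cite{Racke} and Ponce and Racke \cite{PR} proved global existence when the purely elastic quadratic terms are absent. Recently Xu and Zhou \cite{XZ} treated a quadratic truncation of the system under a new null condition, namely that the stored energy contains no term $|\operatorname{curl}u|^2\dv u$.
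\end{itemize}

Less is known in the presence of a boundary. Local solvability of \eqref{TE} is due to Jiang and Racke \cite{JR90}. Small global solutions have been constructed in one dimension \cite{Slemrod,RS} and under symmetry assumptions which remove the shear waves \cite{JMR,Rieger}; see the monograph \cite{JR}. Without symmetry, the linear energy does not decay uniformly in bounded convex domains \cite{LZ}. For exterior domains, linear decay estimates and low frequency expansions were studied in \cite{RackeExt,NRS}. We know of no earlier global existence theorem for \eqref{TE} in a three-dimensional exterior domain with general small data.

Our purpose is to prove such a theorem for every isotropic material with $\gamma\ne0$. There are three difficulties.
\begin{description}
\item[Difficulty I] The quadratic terms are critical, and we assume nothing about them. By isotropy, the self-interaction of shear waves is a sum of null forms and a gradient, as in \cite{Sid96,Agemi}. The gradient has no null structure, but it forces only the damped modes. We estimate the shear waves by the Kirchhoff formula and the damped modes by kernel bounds for diffusion waves, in the spirit of \cite{HZ}.
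\item[Difficulty II] We need integrable local decay for the coupled boundary value problem. The thermal dissipation controls $\theta$ and hence, at nonzero frequencies, $\dv u$. After subtracting an explicit gradient, $u$ solves the \emph{scalar} Helmholtz equation with a compactly supported source. This avoids any study of converted rays.
\item[Difficulty III] The linear estimates lose derivatives, and the rotation fields do not preserve the boundary condition. We work on two levels. A norm of order $N$ is allowed to grow like $t^A$, with $A$ independent of $N$, and decay is proved at about half this order. Interpolation recovers the lost derivatives at the price of an arbitrarily small power of $t$.
\end{description}
The cutoff method for exterior problems goes back at least to \cite{ST}. As in \cite{KK}, we use the rotations of \cite{Kl} but no scaling field. Two-level energy schemes are by now common; see, for example, \cite{GT}.

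\medskip\noindent\textbf{Notation.}
We write $r=|x|$, $\jb s=1+|s|$, $B_R=\{r<R\}$, $\Omega_R=\Omega\cap B_R$ and $\|\cdot\|_p=\|\cdot\|_{L^p}$. We put
\[
U=(u,\theta),\qquad V=(u_t,\nabla u,\theta).
\]
The letter $Z$ denotes one of $\partial_t,\partial_1,\partial_2,\partial_3$ or one of the three rotation fields. Rotations act on vectors and tensors as Lie derivatives. Then $Z$ commutes with $\nabla$, $\dv$ and the projection $\PP$ onto divergence-free fields in $\R^3$. We set $|F|_j=\sum_{|\alpha|\le j}|Z^\alpha F|$. Letting $Z$ act componentwise gives an equivalent quantity. Constants in $\lesssim$ never depend on the time interval or on the data.

\section{Main results}

\subsection{Global in-time existence theorem}
We make the following assumptions.
\begin{enumerate}
\item[(A1)] The functions $\psi$ and $q=q(F,\Theta,g)$ are smooth near the rest state. They satisfy $\psi(QF,\Theta)=\psi(FQ,\Theta)=\psi(F,\Theta)$ for $Q\in SO(3)$, and
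\[
q(F,\Theta,0)=0,\qquad\partial_gq(I,\Theta_*,0)=-\Theta_*\kappa I.
\]
\item[(A2)] In \eqref{LTE}, $\mu,\nu,c_0,\kappa>0$ and $\gamma\ne0$.
\item[(A3)] Let $\Delta_D$ be the scalar Dirichlet Laplacian in $\Omega$. For each $\chi\in C_c^\infty(\R^3)$ there are $C$ and $n_0$ such that
\[
\|\chi(z^2-\Delta_D)^{-1}\chi\|_{L^2\to L^2}\le C\jb z^{n_0}\qquad(0<\re z\le1).
\]
\end{enumerate}
We call the data \emph{admissible} if they are smooth on $\overline\Omega$, decrease rapidly with all derivatives, and all $\partial_t^iU(0)$, computed from the equations, vanish on $\partial\Omega$. The last condition holds, for instance, if the data vanish near $\partial\Omega$.

\begin{theorem}[Global in-time existence]\label{main}
Assume {\rm(A1)--(A3)} and let $\delta>0$. There are $n\in\mathbb N$ and $\eps_0>0$ such that, for all admissible data with
\[
\eps:=\sum_{|\alpha|\le n}\|\jb r^n\partial_x^\alpha(u_0,u_1,\theta_0)\|_{L^2(\Omega)}\le\eps_0,
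\]
problem \eqref{TE} has a unique solution $U\in C^\infty([0,\infty),H^\infty(\Omega))$. For all $t\ge0$,
\begin{gather*}
\|V(t)\|_{H^2(\Omega)}\lesssim\eps,\qquad
\|(\dv u,\theta)(t)\|_{H^2(\Omega)}\lesssim\eps\jb t^{-\frac12+\delta},\\
\int_0^t\|V(s)\|_{W^{2,\infty}(\Omega)}\,ds\lesssim\eps\log(2+t).
\end{gather*}
\end{theorem}

\begin{coro}[Scattering to a shear wave]\label{scat}
For each solution in Theorem~\ref{main} there is a finite energy solution of $u^+_{tt}-\mu\Delta u^+=0$, $\dv u^+=0$, in $\R\times\R^3$ such that
\[
\lim_{t\to\infty}\|(u_t-u_t^+,\nabla u-\nabla u^+,\theta)(t)\|_{L^2(\Omega)}=0.
\]
\end{coro}

\subsection{Comments on the assumptions}

\begin{remark}[The material]
Assumption (A1) expresses frame indifference and isotropy, and (A2) concerns only the linearization. The higher derivatives of $\psi$ are otherwise unrestricted. In particular, the pressure waves may be genuinely nonlinear. The condition $\gamma\neq0$ is what separates \eqref{TE} from the situation of \cite{John84}, and $\eps_0$ depends on $\gamma$.
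\end{remark}

\begin{remark}[The obstacle]
For bounded $z$, the estimate in (A3) holds for every obstacle, so (A3) is a high frequency condition. It holds for all nontrapping obstacles, including star-shaped ones; see \cite{Vainberg,MS} and \cite[Chapter~4]{DZ}. It also holds for finite unions of strictly convex bodies satisfying Ikawa's conditions \cite{Ikawa,Burq}. We make no claim for obstacles violating (A3), or for other boundary conditions.
\end{remark}

\subsection{Comparison with known results}
The theorems in \cite{Racke,PR,XZ} concern $\R^3$ and restrict the quadratic terms. Theorem~\ref{main} allows a boundary and imposes no such restriction on the full system \eqref{TE}. Its proof also applies to the empty obstacle. Compared with the exterior theorem for elastic waves in \cite{MT}, heat conduction replaces the null condition, and the geometric hypothesis involves only the scalar Laplacian. We do not claim that the rate $t^{-1/2+\delta}$ is optimal.

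\section{Preliminaries}

By (A1), $\Psi(G,\theta)=\psi(I+G,\Theta_*+\theta)$ is invariant under $G\mapsto QGQ^T$. Affine terms in $\Psi$ and multiples of the null Lagrangian $(\tr G)^2-\tr G^2$ do not affect the equations. After discarding them and rescaling $t,x,u,\Theta$, we may assume that $\R^3\setminus\Omega\subset B_1$ and
\[
\Psi=\tfrac12|G|^2+\tfrac\nu2(\tr G)^2-\gamma\theta\tr G-\tfrac12\theta^2+\Psi',
\]
where $\Psi'$ vanishes to third order. Then \eqref{TE} reads
\begin{equation}\label{NL}
\cL U=\cN(U):=(\dv M,\ \partial_tm+\dv J+H),
\end{equation}
where
\begin{gather*}
\cL U=(u_{tt}-\Delta u-\nu\nabla\dv u+\gamma\nabla\theta,\ \theta_t-\kappa\Delta\theta+\gamma\dv u_t),\\
M=\Psi'_G,\qquad m=\Psi'_\theta,\qquad J=-q/\Theta-\kappa\nabla\theta,\qquad H=-q\cdot\nabla\theta/\Theta^2 .
\end{gather*}
With smooth coefficients, $M$ and $m$ are quadratic in $(\nabla u,\theta)$, $J$ is bilinear in $(\nabla u,\theta,\nabla\theta)$ and $\nabla\theta$, and $H$ is quadratic in $\nabla\theta$. The fields $Z$ commute with $\cL$.

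Let $\zeta_j(x)$ be a smooth cutoff equal to $0$ for $r\le j$ and to $1$ for $r\ge j+1$. Fix $0<\eta\le10^{-3}$, to be specified later, and put $a=\frac12+\eta$. For $\phi\ge0$ on $[0,T]$ define
\[
\{\phi\}_\sigma=\sup_{[0,T]}\jb t^\sigma\phi(t),\qquad
[\phi]_\sigma=\|\jb t^{\sigma-\frac12}\phi\|_{L^2(0,T)} .
\]
Both norms measure decay at the rate $t^{-\sigma}$, the second one on average. We use without comment
\[
[\phi\psi]_{\sigma+\sigma'}\le[\phi]_\sigma\{\psi\}_{\sigma'},\qquad
\int_0^T\jb t^{\sigma+\sigma'-1}\phi\psi\,dt\le[\phi]_\sigma[\psi]_{\sigma'},\qquad
[\phi]_{\sigma'}\lesssim\{\phi\}_\sigma\ \ (\sigma'<\sigma),
\]
and H\"older's inequality for $[\phi^{1-s}\psi^s]$. For $T\ge1$ and a Banach space valued $F$, the Sobolev inequality in time gives
\begin{equation}\label{sobt}
\{\|F\|\}_{\sigma-\frac12}\lesssim[\|F\|+\|F_t\|]_\sigma .
\end{equation}

\begin{lemma}[Time convolutions]\label{conv}
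With $*$ denoting convolution over $[0,t]$,
\begin{gather*}
\{\jb\cdot^{-\frac12}*\phi\}_{\frac12-3\eta}+[\jb\cdot^{-1}*\phi]_{1-3\eta}\lesssim[\phi]_{1-2\eta},\\
\|\phi\|_{L^1}\lesssim[\phi]_{1+\eta},\qquad[\phi*\psi]_{1+\eta}\lesssim[\phi]_{1+\eta}[\psi]_{1+\eta}.
\end{gather*}
\end{lemma}

\begin{proof}
For the first line, split the integrals at $s=t/2$. On $s\le t/2$ use $\int_0^t\phi\lesssim\jb t^{2\eta}[\phi]_{1-2\eta}$. On $s\ge t/2$ use the Cauchy--Schwarz inequality for the first term. For the second, use Young's inequality and $\jb t^{\frac12-3\eta}\jb{t-s}^{-1}\lesssim\jb{t-s}^{-1-\eta}\jb s^{\frac12-2\eta}$. The second line follows from $a>\frac12$, $\jb t^a\le\jb s^a+\jb{t-s}^a$ and Young's inequality.
\end{proof}

In the next two subsections we study the whole space problem
\begin{equation}\label{free}
\cL U=(\dv M+f,\ \partial_tm+\dv J+h)\quad\text{in }(-\infty,T]\times\R^3,
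\end{equation}
where $M,m,J,f,h$ are arbitrary, sufficiently smooth, and vanish together with $U$ for $t\le0$. We put
\begin{equation}\label{split}
u^s=\PP u,\qquad u^p=u-u^s,\qquad W=(u^s_t,\nabla u^s),\qquad P=(u^p_t,\nabla u^p,\theta).
\end{equation}
All estimates also apply to $Z^\alpha U$, with the sources differentiated accordingly.

\subsection{Estimates for the shear part via the Kirchhoff formula}

The shear part solves $u^s_{tt}-\Delta u^s=f^s:=\PP(\dv M+f)$.

\begin{lemma}[Wave estimates]\label{wave}
Let $\cF=\|(\jb t+r)^a\jb r^a|f^s|_2\|_{L^2([0,T]\times\R^3)}$. There is a function $\ell(t)$ with $\|\ell\|_{L^2}\lesssim\cF$ such that
\begin{gather}
|u^s(t,x)|\lesssim\jb t^{-a}\ell(t)+\jb t^{-1}\cF\,\mathbf 1_{\{r\ge t/2\}},\label{w1}\\
\|\jb{(t-r)_+}^{\frac12}W(t)\|_2\lesssim\cF.\label{w2}
\end{gather}
\end{lemma}

\begin{proof}
Extend $f^s$ by zero for $t>T$, and let $f^*(s,\varrho)=\sup_{|y|=\varrho}|f^s(s,y)|$. The Kirchhoff kernel is positive. As in \cite{John79}, we may therefore compare with the radial solution:
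\[
|u^s(t,x)|\le\frac1{2r}\int_0^t\!\!\int_{|r-t+s|}^{r+t-s}\varrho f^*\,d\varrho\,ds
\le\frac1{2r}\int_{|t-r|}^{t+r}\Phi(\tau)\,d\tau,\qquad
\Phi(\tau)=\int_0^\tau\varrho f^*(\tau-\varrho,\varrho)\,d\varrho .
\]
The Cauchy--Schwarz inequality in $\varrho$ and the Sobolev inequality on the sphere give $\|\jb\tau^a\Phi\|_{L^2}\lesssim\cF$. Hence $\|\Phi\|_{L^1}\lesssim\cF$. Let $\ell$ be the Hardy--Littlewood maximal function of $\jb\tau^a\Phi$. If $r\le t/2$ or $t\le1$, the last average is $\lesssim\jb t^{-a}\ell(t)$. Otherwise it is at most $t^{-1}\|\Phi\|_{L^1}$. This proves \eqref{w1}.

The classical local energy estimate $\|\jb r^{-a}e^{it|D|}v\|_{L^2(\R\times\R^3)}\lesssim\|v\|_2$ (see \cite{Mor,KSS}) has the dual form
\begin{equation}\label{dual}
\Big\|\int e^{\pm is|D|}F(s)\,ds\Big\|_2\lesssim\|\jb r^aF\|_{L^2(\R\times\R^3)}.
\end{equation}
Thus $\|W(t)\|_2\lesssim\|\jb r^af^s\|_{L^2L^2}$. By Huygens' principle, $W$ on $\{t-r>L\}$ depends only on $f^s$ on $\{s+|y|>L\}$. Its $L^2$ norm there is therefore $\lesssim L^{-a}\cF$. Summing over dyadic $L$ gives \eqref{w2}, because $a>\frac12$.
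\end{proof}

When evaluating $\cF$ we use that $\PP$ is bounded on $\jb r^{-\sigma}L^2$ for $0\le\sigma<\frac32$, since $\jb r^{2\sigma}$ is an $A_2$ weight.

\subsection{Diffusion-type estimates for the damped part}

\begin{lemma}[Pressure and thermal modes]\label{diff}
Let $S=(M,m,J)$. There is an integer $j_0\ge2$, independent of $\eta$, such that
\begin{align}
\{\|P\|_2\}_{\frac12-3\eta}+[\|\nabla P\|_2]_{1-3\eta}
&\lesssim\big[\||S|_{j_0}\|_2+\||(f,h)|_{j_0}\|_1\big]_{1-2\eta},\label{p1}\\
\int_0^T\|P\|_\infty\,dt&\lesssim\int_0^T\big(\||S|_{j_0}\|_{9/4}+\||(f,h)|_{j_0}\|_1\big)\,dt.\label{p2}
\end{align}
Moreover, for each $R$,
\begin{multline}\label{p3}
[\|(u^p,\theta)\|_{L^2(B_R)}]_{1+\eta}\lesssim_R\int_0^T\!\!\int_{\R^3}\Big(\big(\jb t^a\jb r^{-\frac74}+\jb r^{-\frac65}\big)|(M,m)|_{j_0}\\
+\jb t^a\jb r^{-\frac34}|J|_{j_0}+\jb t^a\jb r^{2\eta}|(f,h)|_{j_0}\Big)\,dx\,dt .
\end{multline}
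\end{lemma}

\begin{proof}
\emph{Step 1: the roots.} Put $\rho=|\xi|$, $c^2=1+\nu$ and $c_*^2=c^2+\gamma^2$. Denote the right-hand side of \eqref{free} by $(F_1,F_2)$. The Fourier--Laplace transform gives
\begin{equation}\label{symb}
\hat u^p=\frac{(z+\kappa\rho^2)\rho^{-2}\xi(\xi\cdot\hat F_1)-i\gamma\xi\hat F_2}{D},\qquad
\hat\theta=\frac{-i\gamma z\,\xi\cdot\hat F_1+(z^2+c^2\rho^2)\hat F_2}{D},
\end{equation}
where
\[
D=(z^2+c^2\rho^2)(z+\kappa\rho^2)+\gamma^2z\rho^2=z^3+\kappa\rho^2z^2+c_*^2\rho^2z+\kappa c^2\rho^4 .
\]
Since $c_*>c$, the Routh--Hurwitz criterion shows that the roots have negative real parts for $\rho>0$. As $\rho\to\infty$, they are $-\kappa\rho^2+O(1)$ and $\pm ic\rho-\gamma^2/(2\kappa)+o(1)$. For small $\rho$, the substitution $z=\rho w$ shows that they are analytic in $\rho$, with
\[
z_\pm=\pm ic_*\rho-\frac{\kappa\gamma^2}{2c_*^2}\rho^2+O(\rho^3),\qquad
z_0=-\frac{\kappa c^2}{c_*^2}\rho^2+O(\rho^3).
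\]
At each of these roots, $\rho^{-2}\partial_zD$ is analytic and nonzero near $\rho=0$.

\emph{Step 2: the kernels.} Each component of $u^p$ and $P$ is a finite sum of space-time convolutions of a kernel $K(t,y)$ with a derivative, of order at most $j_0$, of one of the sources. We claim that kernels of three types suffice.

Kernels of the first type satisfy $|K|+|\nabla K|\lesssim e^{-c't}\jb y^{-10}$ for some $c'>0$. They arise from frequencies bounded away from zero. Indeed, the roots then lie in a half-plane $\re z\le-2c'$ and grow polynomially in $\rho$. Integrating over a contour at distance $c'$ from them, we bound the inverse Laplace transform of each $\xi$-derivative of \eqref{symb} by $\jb\rho^Ce^{-c't}$. We gain decay in $\rho$ by applying $(1-\Delta)^l$ to the source, with $l$ fixed and large. The only multiplier which is not a proper fraction in $z$ is the one from $m$ to $\theta$, whose polynomial part is $1$. Writing $m=(1+\partial_t)^{-1}(1-\Delta)^{-l}m'$ produces another kernel of the first type.

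For small $\rho$, the residues give \emph{acoustic} kernels $\hat K=e^{tz_\pm}b(\xi)$ and \emph{thermal} kernels $\hat K=e^{tz_0}b(\xi)$. Here $b$ is supported near $0$ and has some order $j$, meaning $|\partial^\alpha b|\lesssim\rho^{j-|\alpha|}$. Since $z_\pm=O(\rho)$ and $z_0=O(\rho^2)$, \eqref{symb} gives the following orders (acoustic, thermal):
\[
\begin{array}{c|cccc}
\text{source}&M,\ m&J&f&h\\\hline
u^p&(0,1)&(0,0)&(-1,0)&(-1,-1)\\
P&(1,1)&(1,1)&(0,0)&(0,0)
\end{array}
\]
The only thermal symbol of order $-1$ is $\xi$ times a radial function. Its kernel is therefore odd in $y$.

Let $K_\lambda$ be the part of $K$ with $\rho\approx\lambda$, where $\lambda\le1$ is dyadic. On this region, $\partial_\xi^\alpha e^{t(z_\pm\mp ic_*\rho)}$ and $\partial_\xi^\alpha e^{tz_0}$ are $O(\lambda^{-|\alpha|}e^{-c't\lambda^2})$. In the acoustic case we apply stationary phase on the sphere and then integrate by parts in $\rho$. In the thermal case we integrate by parts in $\xi$. This gives
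\begin{equation}\label{ker}
|K_\lambda(t,y)|\lesssim\lambda^{3+j}e^{-c't\lambda^2}\times
\begin{cases}
\jb{\lambda y}^{-1}\jb{\lambda(|y|-c_*t)}^{-10}&\text{(acoustic)},\\
\jb{\lambda y}^{-10}&\text{(thermal)}.
\end{cases}
\end{equation}
For the odd kernel, the mean value theorem supplies the additional factor $\min\{1,\lambda|y|\}$.

\emph{Step 3: proof of \eqref{p1} and \eqref{p2}.} By Plancherel's theorem, kernels of order $1$ map $L^2$ to $L^2$, and kernels of order $0$ map $L^1$ to $L^2$, with norm $O(\jb t^{-1/2})$. Their gradients do so with norm $O(\jb t^{-1})$. Thus \eqref{p1} follows from Lemma~\ref{conv}. For order $0$ we also have $\|K(t)\|_\infty\lesssim\jb t^{-3/2}$. For order $1$, \eqref{ker} gives
\[
\int_0^\infty\|K_\lambda(t)\|_{9/5}\,dt\lesssim\lambda^{\frac73}\int_0^\infty\jb{\lambda t}^{\frac19}e^{-c't\lambda^2}\,dt\lesssim\lambda^{\frac29}.
\]
This is summable in $\lambda$, and \eqref{p2} follows from H\"older's inequality.

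\emph{Step 4: proof of \eqref{p3}.} Put $k_\sigma(y)=\|t^\sigma K(t,y)\|_{L^2_t}$. By Minkowski's inequality, for each $x$,
\[
\|\jb t^a(K*F)(t,x)\|_{L^2_t}\lesssim\iint(\jb s^ak_0+k_a)(x-y)\,|F(s,y)|\,dy\,ds .
\]
In the acoustic case, $e^{-c't\lambda^2}\jb{\lambda(|y|-c_*t)}^{-5}\lesssim\jb{\lambda^2y}^{-5}$. Hence, for $j\in\{-1,0\}$ and $\sigma\in\{0,a\}$,
\[
k_\sigma(y)\lesssim\sum_\lambda\lambda^{\frac52+j-\sigma}\jb{\lambda y}^{\sigma-1}\jb{\lambda^2y}^{-5}\lesssim\jb y^{\sigma-\frac74-\frac j2}.
\]
In the thermal case, for $j\in\{-1,0,1\}$,
\[
k_\sigma(y)\lesssim\sum_\lambda\lambda^{2+j-2\sigma}\jb{\lambda y}^{-10}\lesssim\jb y^{2\sigma-2-j}.
\]
For $j=-1$ and $\sigma=a$, the factor $\min\{1,\lambda|y|\}$ must be inserted in this sum; it ensures convergence. Now use the table and $\jb{x-y}\approx\jb y$ for $|x|\le R$. Kernels of the first type satisfy better bounds in Steps 3 and 4.
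\end{proof}

\subsection{Local decay in the exterior domain}

Let $\cL(z)$ be obtained from $\cL$ by replacing $\partial_t$ with $z$, where $\re z>0$. Suppose that $\cL(z)U=\phi=(f,h)$ with Dirichlet conditions. Pairing with $(zu,\theta)$ gives
\begin{equation}\label{en}
\re z\,\big(|z|^2\|u\|_2^2+\|\nabla u\|_2^2+\nu\|\dv u\|_2^2+\|\theta\|_2^2\big)+\kappa\|\nabla\theta\|_2^2
=\re\big((f,zu)+(h,\theta)\big).
\end{equation}
By the Lax--Milgram lemma, $\cL(z)$ has a holomorphic inverse $R(z)$ in $\Omega$, and an inverse $R_0(z)$ in $\R^3$. The usual local estimates for the Laplace and Lam\'e operators give, by induction on $l\geq2$,
\begin{equation}\label{ell}
\|U\|_{H^l(\Omega_{R'})}\lesssim\jb z^l\big(\|U\|_{L^2(\Omega_R)}+\|\phi\|_{H^{l-2}(\Omega_R)}\big)\qquad(1<R'<R).
\end{equation}

We first record a property of $R_0$. Let $\phi\in H^l(\R^3)$ be supported in $\overline B_6$, with $l$ fixed and large. Let $G_0(t)\phi$ be the solution of \eqref{free} with source $t_+^{l-1}e^{-t}\phi/(l-1)!$. By \eqref{w1} and \eqref{p3},
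\[
\int_0^\infty\jb t^{2a}\|G_0(t)\phi\|_{H^5(B_R)}^2\,dt\lesssim_R\|\phi\|_{H^{l-2}}^2 .
\]
The embedding $H^l\subset H^{l-2}$ on a bounded domain of $\R^3$ is Hilbert--Schmidt. Summing over an orthonormal basis gives
\begin{equation}\label{G0}
\int_0^\infty\jb t^{2a}\|G_0(t)\|_{\rm HS}^2\,dt<\infty,
\end{equation}
where the operators act from $H^l$ to $H^5(B_R)$. In particular $G_0\in L^1$. Its Laplace transform $\cG_0(z)=(1+z)^{-l}R_0(z)$ is thus bounded and continuous on $\re z\ge0$, for every $R$.

\begin{lemma}[Resolvent estimate]\label{res}
There is $n_1$ such that, for $\re z>0$ and $\phi$ supported in $\overline\Omega_4$,
\[
\|R(z)\phi\|_{L^2(\Omega_8)}\lesssim\jb z^{n_1}\|\phi\|_{H^4}.
\]
\end{lemma}

\begin{proof}
For $\re z\ge1$, use \eqref{en}. Let $0<\re z\le1$, and put $U=R(z)\phi$, $X=\|U\|_{L^2(\Omega_8)}$ and $Y=\|\phi\|_{H^4}$. By \eqref{en} and Hardy's inequality,
\begin{equation}\label{th}
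\|\theta\|_{H^1(\Omega_9)}^2\lesssim\|\nabla\theta\|_2^2\lesssim|z|XY+Y^2 .
\end{equation}

\emph{Frequencies near zero.} We claim that $X\lesssim Y$ for $|z|\le\delta_0$, with some $\delta_0>0$. Otherwise there are sequences with $z_i\to0$, $X_i=1$ and $Y_i\to0$. By \eqref{th}, $\theta_i\to0$ locally. By \eqref{ell} and interior regularity, $U_i$ is bounded in $H^6(\Omega_7)$ and in every Sobolev space on $\{5\le r\le6\}$. We have
\[
\zeta_5U_i=R_0(z_i)g_i,\qquad g_i=[\cL(z_i),\zeta_5]U_i .
\]
Along a subsequence, $g_i\to(g,0)$ in $C^\infty$. The continuity of $R_0$ at $0$ shows that $U_i\to(u,0)$ in $H^2(\Omega_R)$ for every $R$. The limit satisfies
\[
\Delta u+\nu\nabla\dv u=0,\qquad u|_{\partial\Omega}=0,\qquad\|u\|_{L^2(\Omega_8)}=1 .
\]
We can compute $R_0(0)(g,0)$ by letting $z\downarrow0$ through real values in \eqref{symb}. For such $z$, the factor $(z+\kappa\rho^2)/D$ is bounded by $(c\rho)^{-2}$ and converges to it. Hence $\zeta_5u$ is the convolution of $g$ with the Kelvin matrix, so that $u=O(r^{-1})$ and $\nabla u=O(r^{-2})$. Integration by parts gives $u=0$, a contradiction.

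\emph{Frequencies $|z|\ge\delta_0$.} Put
\[
d=\dv u,\qquad\pi=c^2d-\gamma\theta,\qquad\Xi=\jb z^5(X+Y)^{\frac9{10}}Y^{\frac1{10}} .
\]
Interpolating between \eqref{th} and \eqref{ell} with $l=6$ gives $\|\theta\|_{H^5(\Omega_7)}\lesssim\Xi$. The heat equation reads $\gamma zd=h+\kappa\Delta\theta-z\theta$. Since $\gamma\ne0$, it follows that $\|d\|_{H^3(\Omega_7)}\lesssim\Xi$.

For $r>4$, the divergence of the first equation is $\Delta\pi=z^2d$. On $\{4<r<9\}$, the heat equation bounds $d$ and $\pi$ in $H^{-1}$ by $C\|\theta\|_{H^1(\Omega_9)}$. Interior regularity and \eqref{th} therefore give $\|\pi\|_{H^1(5<r<8)}\lesssim\Xi$.

Now set $w=u-z^{-2}\nabla(\zeta_5\pi)\in H^2(\Omega)\cap H^1_0(\Omega)$. Then
\[
(z^2-\Delta)w=f+\nabla(\nu d-\gamma\theta)-z^{-2}(z^2-\Delta)\nabla(\zeta_5\pi).
\]
For $r>6$, the right-hand side equals $\nabla(\nu d-\gamma\theta-\pi+d)=0$. On $\Omega_6$, its $L^2$ norm is $O(\Xi)$. Applying (A3) to each component of $w$, we get $\|w\|_{L^2(\Omega_8)}\lesssim\jb z^{n_0}\Xi$. Consequently
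\[
X\lesssim\jb z^{n_0+5}(X+Y)^{\frac9{10}}Y^{\frac1{10}},
\]
which proves the lemma with $n_1=10(n_0+5)$.
\end{proof}

\begin{lemma}[Local decay]\label{loc}
There is an integer $j_1$ with the following property. Let $U\in C^\infty([0,T],H^\infty(\Omega))$ vanish near $t=0$ and on $\partial\Omega$, and let $\cL U=\phi$ be supported in $r\le3$. Then, for every $j$,
\[
\big[\||U|_j\|_{L^2(\Omega_4)}\big]_{1+\eta}\lesssim_j\big[\||\phi|_{j+j_1}\|_2\big]_{1+\eta}.
\]
\end{lemma}

\begin{proof}
We transfer the regularity of $R_0$ in $z$ to $R$ by an identity of the type used by Vodev \cite{Vodev}. Let $\re z=\re z'\in(0,1]$ and $|z-z'|\le1$. For time-independent $\phi$ supported in $\overline\Omega_3$, put
\[
U'=R(z')\phi,\qquad g=[\cL(z'),\zeta_3]U',\qquad E=(R_0(z)-R_0(z'))g .
\]
Since $\zeta_3U'=R_0(z')g$, we have $\cL(z)E=-(\cL(z)-\cL(z'))(\zeta_3U')$. This function is supported where $\zeta_2=1$. Therefore
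\[
\cL(z)(U'+\zeta_2E)=\phi+(\cL(z)-\cL(z'))\big((1-\zeta_3)U'\big)+[\cL(z),\zeta_2]E .
\]
All terms on the right are supported in $\overline\Omega_4$. Apply $R(z)$, and use Lemma~\ref{res}, \eqref{ell} and $R_0=(1+z)^l\cG_0$. For a fixed $l_1$ we obtain
\[
\|(R(z)-R(z'))\phi\|_{L^2(\Omega_8)}\lesssim\jb z^{l_1}\big(|z-z'|+\|\cG_0(z)-\cG_0(z')\|_{\rm HS}\big)\|\phi\|_{H^{l_1}} .
\]
Take $l_2$ large. Regard $\cG(z)=(1+z)^{-l_2}R(z)$ as an operator from the $H^{l_2}$ functions supported in $\overline\Omega_3$ to $L^2(\Omega_8)$. Using a Hilbert--Schmidt embedding again, we get
\[
\|\cG(z)\|_{\rm HS}\lesssim\jb z^{-1},\qquad
\|\cG(z)-\cG(z')\|_{\rm HS}\lesssim\jb z^{-1}|z-z'|+\|\cG_0(z)-\cG_0(z')\|_{\rm HS}.
\]
By the Paley--Wiener theorem, $\cG$ is the Laplace transform of some $G\in L^2((0,\infty),{\rm HS})$. Put $z'=z+is$ in the second inequality, square it, and integrate in $\operatorname{Im}z\in\R$ and against $s^{-1-2a}\,ds$ on $(0,1)$. We have
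\[
1+\int_0^1s^{-1-2a}|e^{ist}-1|^2\,ds\approx\jb t^{2a}.
\]
Plancherel's theorem and \eqref{G0} therefore give, as $\re z\downarrow0$,
\[
\int_0^\infty\jb t^{2a}\|G(t)\|_{\rm HS}^2\,dt<\infty .
\]

Now let $U$ be as in the statement. Extend $\phi$ smoothly beyond $T$ with compact support and take Laplace transforms. By uniqueness for the linear problem, $U=G*(1+\partial_t)^{l_2}\phi$ on $[0,T]\times\Omega_8$. The same formula holds for $\partial_t^iU$ and $\partial_t^i\phi$. Lemma~\ref{conv} thus bounds $[\|\partial_t^iU\|_{L^2(\Omega_8)}]_{1+\eta}$ with a loss of $2l_2$ derivatives. Finally, the elliptic estimates behind \eqref{ell} give
\[
\||U|_j\|_{L^2(\Omega_4)}\lesssim\sum_{i\le j+1}\|\partial_t^iU\|_{L^2(\Omega_8)}+\||\phi|_j\|_2 .
\]
So $j_1=2l_2+1$ is admissible.
\end{proof}

\section{Global in-time existence}

\subsection{Functional setting and strategy}

We use the local theory of Jiang and Racke (\cite{JR90}; see also \cite{JR}) in the following form. Small admissible data determine a unique solution in $C^\infty([0,T_*),H^\infty(\Omega))$. It extends beyond a finite $T_*$ if $(\nabla u,\theta,\nabla\theta)$ stays in a fixed small ball and the $L^2$ norms of the space-time derivatives of $U$ up to a fixed order stay bounded. As usual, persistence of smoothness and of rapid spatial decay follows by induction from the energy inequality \eqref{energy} below, applied with truncated polynomial weights.

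Let $T<T_*$. Choose a smooth $\beta(t)$ equal to $0$ for $t\le\frac12$ and to $1$ for $t\ge1$. Extend
\[
\tilde U=\beta\zeta_2U
\]
by zero to $(-\infty,T]\times\R^3$. From now on, $u^s,W,P$ are the quantities \eqref{split} formed from $\tilde U$, and $M,m,J,H$ are evaluated at $\tilde U$. For a large integer $k$ define $\cY(T)=y_1+\dots+y_5$, where
\begin{align*}
y_1&=\{\|\jb{(t-r)_+}^{\frac12}|W|_k\|_2\}_0,&
y_2&=[\||u^s|_k\|_\infty]_{1-\eta},\\
y_3&=\{\||P|_k\|_2\}_{\frac12-3\eta}+[\||\nabla P|_k\|_2]_{1-3\eta},&
y_4&=[\||U|_k\|_{L^2(\Omega_4)}]_{1+\eta},
\end{align*}
and
\[
y_5=\sup_{t\le T}\Big(\||V|_k(t)\|_{L^\infty(\Omega)}+\frac1{\log(2+t)}\int_0^t\||V|_k\|_{L^\infty(\Omega)}\,ds\Big).
\]
We shall prove, uniformly in $T$, that for small $\eps$
\begin{equation}\label{boot}
\cY(T)\le\varsigma:=\eps^{3/4}\quad\Longrightarrow\quad\cY(T)\le C\eps .
\end{equation}
The bound on $y_5$ gives polynomial growth of a norm of order $N=2k-10$. Interpolation then extends the bounds on $y_1,\dots,y_4$ to a higher order. This leaves enough derivatives to apply Section~3 to \eqref{NL}.

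\subsection{High-order energy estimate}

\begin{lemma}[Polynomial growth]\label{high}
There is $A\ge1$, depending only on $\nu,\gamma,\kappa$, with the following property. Let $k\ge20$, $N=2k-10$ and $n\ge2N+10$. If $\eps$ and $y_5$ are sufficiently small, depending on $k$, then
\[
\|\jb r^2(|V|_N+|U|_N)(t)\|_{L^2(\Omega)}\le C_k\,\eps\jb t^A\qquad(0\le t\le T).
\]
\end{lemma}

\begin{proof}
Evaluate $\mathbb A=\Psi_{GG}$, $B=\Psi_{G\theta}$, $c_v=-\Psi_{\theta\theta}$ and $K=-\partial_gq/\Theta$ along the solution. Since $y_5$ is small, $\mathbb A$, $c_v$ and $K$ are uniformly positive, and $K$ is close to $\kappa I$. Consider $(w,\vartheta)$ vanishing on $\partial\Omega$ and solving
\begin{equation}\label{var}
w_{tt}-\dv(\mathbb A\nabla w+B\vartheta)=f,\qquad
c_v\vartheta_t-B:\nabla w_t-\dv(K\nabla\vartheta)=h+\dv b .
\end{equation}
For $\varpi=1$ or $\varpi=(1+t+r)^4$, let
\[
E=\int_\Omega\varpi\,\big(|w_t|^2+\mathbb A\nabla w:\nabla w+c_v\vartheta^2\big)\,dx .
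\]
Multiply the equations by $\varpi w_t$ and $\varpi\vartheta$. The terms $\varpi\vartheta B:\nabla w_t$ cancel, and we get
\begin{equation}\label{energy}
E'+\kappa\|\varpi^{\frac12}\nabla\vartheta\|_2^2\le\Big(\frac{C_0}{\jb t}+C\||V|_1\|_\infty\Big)E+CE^{\frac12}\|\varpi^{\frac12}(f,h)\|_2+C\|\varpi^{\frac12}b\|_2^2 .
\end{equation}
The constant $C_0$ comes from the derivatives of $\varpi$. It is zero for $\varpi=1$, and otherwise depends only on $\nu,\gamma,\kappa$.

For $|\alpha|\le N+2$, the chain rule shows that $Z^\alpha U$ solves the equations \eqref{var} with
\begin{equation}\label{comm}
|f|+|h|+|b|\lesssim|V|_k|V|_{|\alpha|}+|\nabla\theta||\nabla Z^\alpha\theta| .
\end{equation}
Indeed, $Z$ commutes with the linear part, and the terms of highest order are displayed in \eqref{var} and in the last term of \eqref{comm}. Every other term is a product of at least two derivatives of $V$, with at most one of order larger than $k$. If $Z^\alpha$ contains no rotation, none appears in \eqref{comm}. When \eqref{comm} is inserted in \eqref{energy}, its last term is absorbed by the dissipation, up to $C\||V|_1\|_\infty E$.

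\emph{Step 1: translations.} Let $N'=N+2$. Let $X_l$ be the sum of $\|\partial_t^i\nabla^{l'}V\|_2$ over $i+l'\le N'$ and $l'\le l$. We claim that
\begin{equation}\label{Xl}
X_l\lesssim X_{l-1}+y_5X_{N'}\qquad(1\le l\le N').
\end{equation}
For the component $u_t$ this is immediate from $\nabla u_t=\partial_t\nabla u$. For $\theta$ and $l=1$, apply $\partial_t^i$ to the second equation of \eqref{NL} and test with $\partial_t^i\theta$. For $\theta$ and $l\ge2$, use the Dirichlet estimate
\[
\|\nabla^2v\|_{H^{l-2}}\lesssim\|\Delta v\|_{H^{l-2}}+\|\nabla v\|_2 .
\]
With $\theta$ controlled, the same estimate for the Lam\'e operator and the first equation of \eqref{NL} control $\nabla u$. In each case the nonlinear terms contribute $O(y_5X_{N'})$. This proves \eqref{Xl}, and hence $X_{N'}\lesssim X_0$.

The functions $\partial_t^iU$ satisfy the boundary condition, and their initial energies are $O(\eps^2)$. Thus \eqref{energy} with $\varpi=1$ and Gronwall's inequality give
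\[
X_{N'}(t)\lesssim\eps(2+t)^{Cy_5}\lesssim\eps\jb t .
\]
By Hardy's inequality, also $\||U|_{N+2}\|_{L^2(\Omega_4)}\lesssim\eps\jb t$.

\emph{Step 2: rotations and weights.} Apply \eqref{energy} with $\varpi=(1+t+r)^4$ to $\zeta_2Z^\alpha U$, for $|\alpha|\le N$. Let $\mathcal E$ be the sum of these energies. The commutators with $\zeta_2$ are supported in $2\le r\le3$. By Step 1, their weighted norms are $O(\eps\jb t^3)$, and
\[
\|\varpi^{\frac12}|V|_N\|_2^2\lesssim\mathcal E+\eps^2\jb t^6 .
\]
We conclude that
\[
\mathcal E'\le\Big(\frac{C_0+1}{\jb t}+C_k\||V|_k\|_\infty\Big)\mathcal E+C_k\eps^2\jb t^7 .
\]
If $C_ky_5\le1$, then $\mathcal E\lesssim\eps^2\jb t^{C_0+10}$. The exponent does not depend on $k$. Integrating $Z^\alpha u_t$ in time gives the bound for $|U|_N$.
\end{proof}

We now fix the parameters in the following order. First take $\eta=\min\{10^{-3}/A,\ \delta/3\}$. Next put $j_*=2j_0+j_1+20$. Then choose $k$ as in the next lemma and $n=2N+10$, and finally choose $\eps_0$. We assume the hypothesis of \eqref{boot}. If $T\le1$, its conclusion follows from Lemma~\ref{high}, so let $T\ge1$.

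\subsection{Recovery of derivatives}

\begin{lemma}[Interpolation]\label{interp}
If $k$ is sufficiently large, then for $j=k+j_*$,
\begin{multline*}
\{\|\jb{(t-r)_+}^{\frac12}|W|_j\|_2\}_{-\frac\eta2}+[\||u^s|_j\|_\infty]_{1-\frac{3\eta}2}+\{\||P|_j\|_2\}_{\frac12-4\eta}\\
+[\||\nabla P|_j\|_2]_{1-4\eta}+[\||U|_j\|_{L^2(\Omega_4)}]_1\lesssim\varsigma .
\end{multline*}
\end{lemma}

\begin{proof}
Let $\delta'=\eta/(2j_*)$, and choose an integer $p$ with $\delta'(p-1)\ge A+4$. Take $k$ so large that $k+j_*+p+3\le N=2k-10$. By Taylor's formula there are constants $c_i$ such that, for smooth $\varphi$ and $s>0$,
\[
\Big|\varphi'(0)-s^{-1}\sum_{i=0}^{p-1}c_i\varphi(is)\Big|\lesssim s^{p-2}\int_0^{ps}|\varphi^{(p)}| .
\]
Apply this along the flow of a field $Z$, taken backwards for $\partial_t$. On the time interval where $\jb t\approx2^l$, choose $s=2^{-l\delta'}/p$. Over parameter distance at most $1$, the flows preserve Lebesgue measure and change our weights by bounded factors.

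Consider any of the norms in $y_1,y_2,y_3$. The finite difference bounds one more derivative with a loss $\jb t^{\delta'}$. By Lemma~\ref{high} and the Sobolev inequality, the spatial norm of the remainder is
\[
O\big(\eps\jb t^{A+1-\delta'(p-1)}\big)=O(\eps\jb t^{-3}).
\]
Repeating this step $j_*$ times loses $\jb t^{\eta/2}$ in total. For the last term use instead
\[
\|U\|_{H^{k+j_*}}\lesssim s^{-j_*}\|U\|_{H^k}+s^p\|U\|_{H^{k+j_*+p}}
\]
on the cylinders $(t-1,t)\times\Omega_4$, with the same $s$.
\end{proof}

Put $j'=j-4$ and $\cV=|W|_{j'}+|P|_{j'}$.

\begin{lemma}[Decay estimates]\label{decay}
Each of the following quantities is $O(\varsigma)$:
\begin{align}
&[\|\cV\|_\infty]_{0.99},\qquad\{\|\cV\|_\infty\}_{0.49},\qquad\{\||\nabla P|_{j'}\|_2\}_{0.49},\label{d1}\\
&[\|\jb r|P|_{j'}\|_\infty]_{0.74},\qquad\{\|\jb r\cV\|_\infty\}_{-0.01},\label{d2}\\
&\{\|\jb r^{-\omega}\cV\|_2\}_{\omega-4\eta}\qquad(0\le\omega\le\tfrac12),\label{d3}\\
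&[\|\jb r^{-\omega}\cV\|_2]_{\min\{\omega,\frac12+\frac\omega3\}-0.01}\qquad(0\le\omega\le1),\label{d4}\\
&\{\|\jb r^{2\eta}\cV\|_2\}_{-0.01},\qquad[\|\jb r^\eta|\nabla P|_{j'}\|_2]_{0.99}.\label{d5}
\end{align}
\end{lemma}

\begin{proof}
We use Lemma~\ref{interp} throughout. The bounds \eqref{d1} follow from $|W|_i\lesssim|u^s|_{i+1}$, $\|F\|_\infty\lesssim\|\nabla F\|_{H^1}$ and \eqref{sobt}. Integration along rays and the Sobolev inequality on the sphere give
\[
\|rF\|_\infty\lesssim\||F|_2\|_2^{1/2}\||\nabla F|_2\|_2^{1/2},
\]
which implies \eqref{d2}. For \eqref{d3}, use $\jb t\le\jb r\jb{(t-r)_+}$.

For \eqref{d4}, the region $r\ge t/2$ contributes $O(\varsigma\jb t^{-\omega+4\eta})$. The $L^2$ norm of $\cV$ on $r\le t/2$ is $O(\varsigma\jb t^{-\frac12+4\eta})$. In that region we combine this bound with \eqref{d1} and the elementary inequality
\[
\|\jb r^{-\omega}F\|_2\lesssim\|F\|_2^{1-2\omega/3}\|F\|_\infty^{2\omega/3}.
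\]
Finally, Lemma~\ref{high} and the weighted bound for $\PP$ give $\|\jb r(|W|_j+|P|_j)\|_2\lesssim\eps\jb t^A$. H\"older's inequality and $\eta A\le10^{-3}$ then prove \eqref{d5}.
\end{proof}

\subsection{Nonlinear estimates}

Let $Q_{bd}(v,w)=\partial_bv\,\partial_dw-\partial_dv\,\partial_bw$. The following consequence of isotropy is known from elasticity \cite{Sid96,Agemi}; we include the short proof.

\begin{lemma}[Self-interaction of shear waves]\label{null}
Let $M_2$ be the quadratic part of $M$, and let $\dv v=0$. Then $\dv M_2(\nabla v,0)$ is the sum of a gradient and of constant multiples of null forms $Q_{bd}(v^i,\partial_ev^{i'})$.
\end{lemma}

\begin{proof}
The cubic part of $\Psi(G,0)$ is invariant under orthogonal conjugation. It is therefore a linear combination of
\[
(\tr G)^3,\quad\tr G\tr G^2,\quad\tr G\,|G|^2,\quad\tr G^3,\quad\tr(G^2G^T).
\]
At $\tr G=0$, the gradients of the first three functions are scalar multiples of $I$. Their divergences are gradients. The gradients of the last two functions are $3(G^T)^2$ and $G^2+GG^T+G^TG$. For $G_{ib}=\partial_bv^i$, with summation over repeated indices,
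\begin{align*}
(\dv(G^T)^2)_i&=\tfrac12\partial_i\tr G^2,&
(\dv G^2)_i&=Q_{db}(\partial_bv^i,v^d)+Q_{db}(v^i,\partial_bv^d),\\
(\dv GG^T)_i&=Q_{bd}(\partial_dv^i,v^b),&
(\dv G^TG)_i&=\partial_i|G|^2+Q_{ib}(v^d,\partial_bv^d).\qedhere
\end{align*}
\end{proof}

\begin{lemma}[Source estimates]\label{src}
Let $j''=j'-2$ and $S=(M,m,J)$. Each of the following quantities is $O(\varsigma^2)$:
\begin{align}
&\|(\jb t+r)^a\jb r^a|\PP\dv M|_{j''}\|_{L^2([0,T]\times\R^3)},\label{s1}\\
&[\||S|_{j''}\|_2]_{1-2\eta},\qquad\int_0^T\||S|_{j''}\|_{9/4}\,dt,\qquad[\||H|_{j''}\|_1]_{1+\eta},\label{s2}\\
&\iint\Big(\big(\jb t^a\jb r^{-\frac74}+\jb r^{-\frac65}\big)|(M,m)|_{j''}+\jb t^a\jb r^{-\frac34}|J|_{j''}+\jb t^a\jb r^{2\eta}|H|_{j''}\Big)\,dx\,dt.\label{s3}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{d1}, $\cV$ is uniformly small. Hence
\[
|(M,m)|_{j''}\lesssim\cV^2,\qquad|J|_{j''}\lesssim\cV|\nabla P|_{j'-1},\qquad|H|_{j''}\lesssim|\nabla P|_{j'}^2 .
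\]

\emph{Proof of \eqref{s1}.} The difference $M-M_2(\nabla u^s,0)$ consists of quadratic terms containing a factor $P$, and of cubic terms. For the null forms we use the standard facts \cite{Kl} that $ZQ_{bd}(v,w)$ is a combination of null forms in $(Zv,w)$, $(v,Zw)$ and $(v,w)$, and that
\[
|Q_{bd}(v,w)|\lesssim\jb r^{-1}\big(|v|_1|\nabla w|+|\nabla v||w|_1\big).
\]
By Lemma~\ref{null}, $\PP\dv M=\PP F$ for a field $F$ with $|F|_{j''}\lesssim\Upsilon(t)\jb r^{-1}\cV$, where
\[
\Upsilon=\||u^s|_{j'}\|_\infty+\|\jb r|P|_{j'}\|_\infty+\|\cV\|_\infty\|\jb r\cV\|_\infty .
\]
Lemma~\ref{interp}, \eqref{d1} and \eqref{d2} give $[\Upsilon]_{0.74}\lesssim\varsigma$. By \eqref{d3} and \eqref{d5},
\[
\|(\jb t+r)^a\jb r^{a-1}\cV\|_2\lesssim\jb t^a\|\jb r^{-\frac12+\eta}\cV\|_2+\|\jb r^{2\eta}\cV\|_2\lesssim\varsigma\jb t^{0.01}.
\]
The product is thus $O(\varsigma^2)$ in $[\cdot]_{0.73}$. This dominates $[\cdot]_{1/2}$, which is the $L^2_t$ norm.

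\emph{Proof of \eqref{s2}.} We have
\[
\|\cV^2\|_2\lesssim\||u^s|_j\|_\infty\||W|_j\|_2+\|\jb r|P|_{j'}\|_\infty\|\jb r^{-\frac12}\cV\|_2 .
\]
The first product has rate $(1-\frac{3\eta}2)-\frac\eta2=1-2\eta$, by Lemma~\ref{interp}. The second has rate at least $0.74+0.49$. Next,
\[
\|\cV^2\|_{9/4}\le\|\cV\|_\infty^{10/9}\|\cV\|_2^{8/9}\lesssim\varsigma^{8/9}\big(\jb t^{0.49}\|\cV\|_\infty\big)^{10/9}\jb t^{-0.54}.
\]
The time integral is $O(\varsigma^2)$ by \eqref{d1} and H\"older's inequality, since $0.54\cdot\frac94>1$. Finally, $\||\nabla P|_{j'}\|_2^2$ has rate at least $0.99+0.49$.

\emph{Proof of \eqref{s3}.} The spatial integral is bounded by a constant times
\[
\jb t^a\|\jb r^{-\frac78}\cV\|_2^2+\|\jb r^{-\frac35}\cV\|_2^2+\jb t^a\|\jb r^{-\frac34}\cV\|_2\||\nabla P|_{j'}\|_2+\jb t^a\|\jb r^\eta|\nabla P|_{j'}\|_2^2 .
\]
By \eqref{d4} and \eqref{d5}, the four products of norms have total rates at least $1.56$, $1.18$, $1.73$ and $1.98$. Integrability requires $1+a$, $1$, $1+a$ and $1+a$, respectively. Since $1+a\le1.501$, the proof is complete.
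\end{proof}

\subsection{Completion of the proof of Theorem~\ref{main}}

Put $g=\cL\tilde U-\cN(\tilde U)$. By \eqref{NL}, $g$ is supported in $\{t\le1\}\cup\{r\le3\}$. Lemma~\ref{interp}, \eqref{sobt} and the Sobolev inequality give
\begin{equation}\label{locsup}
\{\||U|_{j-3}\|_{L^\infty(\Omega_4)}\}_{\frac12}\lesssim\varsigma .
\end{equation}
By this bound and Lemma~\ref{high}, $|g|_i\lesssim|U|_{i+2}$ on the support of $g$, for $i\le j''$. Let $g_0=(1-\beta(t/2))g$. It is supported in $t\le2$, it equals $g$ for $r\ge3$, and $\|\jb r^2|g_0|_{j''}\|_2\lesssim\eps$.

\emph{Step 1: decay near the obstacle.} Let $U^0$ be the solution of
\[
\cL U^0=\cN(\tilde U)+g_0\quad\text{in }\R^3
\]
which vanishes for $t\le0$. This has the form \eqref{free}, with $(f,h)=(0,H)+g_0$. Note that $\varsigma^2\le\eps$. Using \eqref{s1} in \eqref{w1}, and \eqref{s3} in \eqref{p3}, we obtain
\[
[\||U^0|_{j''-j_0}\|_{L^2(B_4)}]_{1+\eta}\lesssim\eps .
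\]
The function $U^1=\beta U-\zeta_2U^0$ vanishes on $\partial\Omega$ and near $t=0$. Its source $\phi=\cL U^1$ equals $g-g_0=0$ for $r\ge3$. In $\Omega_3$,
\[
\phi=\beta\cN(U)+[\cL,\beta]U-\zeta_2\big(\cN(\tilde U)+g_0\big)-[\cL,\zeta_2]U^0 .
\]
By \eqref{locsup} and Lemma~\ref{interp}, the nonlinear terms and their derivatives up to order $j''$ are $O(\varsigma^2)$ in $[\|\cdot\|_{L^2(\Omega_3)}]_{3/2}$. The terms supported in $t\le2$ are $O(\eps)$ by Lemma~\ref{high}. The last term is of first order in $U^0$. Hence $[\||\phi|_{j''-j_0-1}\|_2]_{1+\eta}\lesssim\eps$.

We apply Lemma~\ref{loc} to $U^1$, and Lemma~\ref{high} for $t\le1$. Since $j''=k+2j_0+j_1+14$, this gives
\begin{equation}\label{fin1}
[\||U|_{k+j_0+8}\|_{L^2(\Omega_4)}]_{1+\eta}\lesssim\eps,\qquad
[\|\jb r^2|g|_{k+j_0+6}\|_2]_{1+\eta}\lesssim\eps .
\end{equation}
In particular $y_4\lesssim\eps$.

\emph{Step 2: estimates in the whole space.} We apply Lemmas~\ref{wave} and~\ref{diff} to the derivatives of $\cL\tilde U=\cN(\tilde U)+g$ of order at most $k+4$. The second bound in \eqref{fin1} controls the contribution of $g$ to $\cF$, \eqref{p1} and \eqref{p2}, because $2a<2$ and $\|F\|_1\lesssim\|\jb r^2F\|_2$. The nonlinear terms are controlled by \eqref{s1} and \eqref{s2}. It follows that $y_1+y_2+y_3\lesssim\eps$, even with $k+4$ in place of $k$. Moreover,
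\[
\||u^s|_{k+4}(t)\|_\infty\lesssim\eps\jb t^{-1}+\jb t^{-a}\ell(t),\qquad\|\ell\|_{L^2}\lesssim\eps,\qquad
\int_0^T\||P|_{k+4}\|_\infty\,dt\lesssim\eps .
\]
For $t\ge1$,
\[
\||V|_k\|_{L^\infty(\Omega)}\lesssim\||W|_k\|_\infty+\||P|_k\|_\infty+\||U|_{k+3}\|_{L^2(\Omega_4)}.
\]
The right-hand side is $O(\eps)$, by the Sobolev inequality, \eqref{sobt} and \eqref{fin1}. Its time integral is $O(\eps\log(2+t))$. The logarithm comes only from the term $\eps\jb t^{-1}$. Together with Lemma~\ref{high} for $t\le1$, this gives $y_5\lesssim\eps$ and proves \eqref{boot}.

\emph{Step 3: continuation.} The function $\cY$ is continuous in $T$, and $\cY(0)\lesssim\eps$. Choose $\eps_0$ so small that $C\eps\le\frac12\eps^{3/4}$. Then \eqref{boot} implies $\cY(T)\le C\eps$ for all $T<T_*$. By Lemma~\ref{high} and the continuation criterion, $T_*=\infty$.

For $t\ge1$ and $r\ge3$ we have $V=(W,0)+P$, and $\dv u$ is the trace of $\nabla u^p$. On $\Omega_4$, \eqref{fin1} and \eqref{sobt} give
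\begin{equation}\label{fin2}
\||U|_k(t)\|_{L^2(\Omega_4)}\lesssim\eps\jb t^{-a}.
\end{equation}
The estimates of the theorem now follow from the bounds on $y_1$, $y_3$ and $y_5$, since $3\eta\le\delta$. \qed

\subsection{Proof of Corollary~\ref{scat}}

The source $f^s=u^s_{tt}-\Delta u^s$ is divergence-free. By \eqref{s1} and \eqref{fin1}, which are uniform in $T$, we have $\jb r^af^s\in L^2((0,\infty)\times\R^3)$. By \eqref{dual}, the integrals
\[
\int_0^te^{\pm is|D|}f^s(s)\,ds
\]
converge in $L^2$ as $t\to\infty$. Duhamel's formula therefore gives a divergence-free finite energy free wave $u^+$ with $\|W-(u_t^+,\nabla u^+)\|_2\to0$. Also $\|P(t)\|_2\to0$ by the bound on $y_3$. Finally, for $t\ge1$ the difference $V-(W,0)-P$ is supported in $r\le3$, and it tends to zero in $L^2(\Omega)$ by \eqref{fin2}. \qed

\begin{thebibliography}{99}
\bibitem{Agemi} R. Agemi. Global existence of nonlinear elastic waves. \emph{Invent. Math.} \textbf{142} (2000), 225--250.
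\bibitem{Burq} N. Burq. Smoothing effect for Schr\"odinger boundary value problems. \emph{Duke Math. J.} \textbf{123} (2004), 403--427.
\bibitem{DZ} S. Dyatlov, M. Zworski. \emph{Mathematical Theory of Scattering Resonances}. Amer. Math. Soc., 2019.
\bibitem{GT} Y. Guo, I. Tice. Almost exponential decay of periodic viscous surface waves without surface tension. \emph{Arch. Ration. Mech. Anal.} \textbf{207} (2013), 459--531.
\bibitem{HZ} D. Hoff, K. Zumbrun. Pointwise decay estimates for multidimensional Navier--Stokes diffusion waves. \emph{Z. Angew. Math. Phys.} \textbf{48} (1997), 597--614.
\bibitem{HT} W. J. Hrusa, M. A. Tarabek. On smooth solutions of the Cauchy problem in one-dimensional nonlinear thermoelasticity. \emph{Quart. Appl. Math.} \textbf{47} (1989), 631--644.
\bibitem{Ikawa} M. Ikawa. Decay of solutions of the wave equation in the exterior of several convex bodies. \emph{Ann. Inst. Fourier} \textbf{38} (1988), 113--146.
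\bibitem{JMR} S. Jiang, J. E. Mu\~noz Rivera, R. Racke. Asymptotic stability and global existence in thermoelasticity with symmetry. \emph{Quart. Appl. Math.} \textbf{56} (1998), 259--275.
\bibitem{JR90} S. Jiang, R. Racke. On some quasilinear hyperbolic-parabolic initial boundary value problems. \emph{Math. Methods Appl. Sci.} \textbf{12} (1990), 315--339.
\bibitem{JR} S. Jiang, R. Racke. \emph{Evolution Equations in Thermoelasticity}. Chapman \& Hall/CRC, 2000.
\bibitem{John79} F. John. Blow-up of solutions of nonlinear wave equations in three space dimensions. \emph{Manuscripta Math.} \textbf{28} (1979), 235--268.
\bibitem{John84} F. John. Formation of singularities in elastic waves. \emph{Lecture Notes in Phys.} \textbf{195}, Springer, 1984, 194--210.
\bibitem{KK} S. Katayama, H. Kubo. An elementary proof of global existence for nonlinear wave equations in an exterior domain. arXiv:0706.1833.
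\bibitem{KSS} M. Keel, H. F. Smith, C. D. Sogge. Almost global existence for some semilinear wave equations. \emph{J. Anal. Math.} \textbf{87} (2002), 265--279.
\bibitem{Kl} S. Klainerman. The null condition and global existence to nonlinear wave equations. \emph{Lectures in Appl. Math.} \textbf{23}, Amer. Math. Soc., 1986, 293--326.
\bibitem{LZ} G. Lebeau, E. Zuazua. Decay rates for the three-dimensional linear system of thermoelasticity. \emph{Arch. Ration. Mech. Anal.} \textbf{148} (1999), 179--231.
\bibitem{MS} R. B. Melrose, J. Sj\"ostrand. Singularities of boundary value problems I, II. \emph{Comm. Pure Appl. Math.} \textbf{31} (1978), 593--617; \textbf{35} (1982), 129--168.
\bibitem{MT} J. Metcalfe, B. Thomases. Elastic waves in exterior domains, Part II: Global existence with a null structure. \emph{Int. Math. Res. Not.} (2007); arXiv:math/0605110.
\bibitem{Mor} C. S. Morawetz. Time decay for the nonlinear Klein--Gordon equation. \emph{Proc. Roy. Soc. London Ser. A} \textbf{306} (1968), 291--296.
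\bibitem{NRS} Y. Naito, R. Racke, Y. Shibata. Low frequency expansion in thermoelasticity with second sound in three dimensions. \emph{J. Math. Soc. Japan} \textbf{62} (2010), 1289--1316.
\bibitem{PR} G. Ponce, R. Racke. Global existence of small solutions to the initial value problem for nonlinear thermoelasticity. \emph{J. Differential Equations} \textbf{87} (1990), 70--83.
\bibitem{Racke} R. Racke. On the Cauchy problem in nonlinear 3-d thermoelasticity. \emph{Math. Z.} \textbf{203} (1990), 649--682.
\bibitem{RackeExt} R. Racke. $L^p$-$L^q$-estimates for solutions to the equations of linear thermoelasticity in exterior domains. \emph{Asymptotic Anal.} \textbf{3} (1990), 105--132.
\bibitem{RS} R. Racke, Y. Shibata. Global smooth solutions and asymptotic stability in one-dimensional nonlinear thermoelasticity. \emph{Arch. Ration. Mech. Anal.} \textbf{116} (1991), 1--34.
\bibitem{Rieger} M. O. Rieger. Exponential stability and global existence in thermoelasticity with radial symmetry. \emph{Quart. Appl. Math.} \textbf{62} (2004), 1--25.
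\bibitem{ST} Y. Shibata, Y. Tsutsumi. On a global existence theorem of small amplitude solutions for nonlinear wave equations in an exterior domain. \emph{Math. Z.} \textbf{191} (1986), 165--199.
\bibitem{Sid96} T. C. Sideris. The null condition and global existence of nonlinear elastic waves. \emph{Invent. Math.} \textbf{123} (1996), 323--342.
\bibitem{Sid00} T. C. Sideris. Nonresonance and global existence of prestressed nonlinear elastic waves. \emph{Ann. of Math.} \textbf{151} (2000), 849--874.
\bibitem{Slemrod} M. Slemrod. Global existence, uniqueness, and asymptotic stability of classical smooth solutions in one-dimensional non-linear thermoelasticity. \emph{Arch. Ration. Mech. Anal.} \textbf{76} (1981), 97--133.
\bibitem{Vainberg} B. R. Vainberg. \emph{Asymptotic Methods in Equations of Mathematical Physics}. Gordon and Breach, 1989.
\bibitem{Vodev} G. Vodev. Semi-classical resolvent estimates and regions free of resonances. \emph{Math. Nachr.} \textbf{287} (2014), 825--835.
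\bibitem{XZ} Y. Xu, Y. Zhou. The global solutions to nonlinear thermoelastic systems under a null condition. Preprint, arXiv:2611.27629.
\end{thebibliography}

\end{document}
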